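\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\gr}{\mathrm{graph}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1: }}{\hfill$\square$\par\medskip}
\newenvironment{named}[1]{\par\medskip\noindent\textbf{#1 }\itshape}{\par\medskip}

\begin{document}
\title{The Arnold--Givental inequality:\\ components, multiplicities and optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that each connected component of the fixed point set of an antisymplectic involution of a closed symplectic manifold satisfies the Arnold--Givental inequality on its own, and that the inequality persists for isolated non-transverse intersections counted with their mod $2$ multiplicities. We deduce this by geometric constructions from the recent theorem of Bai, Shelukhin, Wang and Xu, which concerns transverse intersections of the entire fixed point set. We also show that the bound is optimal: every closed simply connected Lagrangian attains it after multiplication with one fixed real Lagrangian. As a consequence the inequality fails in every odd characteristic $p$. Sixteen intersection points are compatible with arbitrarily large mod $p$ Betti numbers.
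\end{abstract}
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold with an antisymplectic involution $R$. The fixed point set $\Fix(R)$ is a Lagrangian submanifold, which is often disconnected. For a closed manifold $L$ and a field $\F$ we write
$$b(L;\F)=\sum_k\dim H_k(L;\F),\qquad b(L)=b(L;\Z_2).$$
The Arnold--Givental conjecture has recently become the following theorem, see \cite[Theorem A]{BSWX}.

\begin{named}{Theorem (Bai--Shelukhin--Wang--Xu)}
Let $L=\Fix(R)$ and let $\phi$ be a Hamiltonian diffeomorphism of $M$ such that $\phi(L)$ is transverse to $L$. Then
$$\#(L\cap\phi(L))\geq b(L).$$
\end{named}

Special cases were known before. Givental \cite{Giv} treated $\R P^n\subset\mathbb{C}P^n$, Oh \cite{Oh} a class of real forms of Hermitian symmetric spaces, Fukaya, Oh, Ohta and Ono \cite{FOOO1} manifolds satisfying a positivity condition, and Frauenfelder \cite{Fr} a class of Lagrangians in Marsden--Weinstein quotients. Further references are in \cite{BSWX}, where a proof announced by Hirschi and Porcelli is also mentioned. Gong \cite{Gong} showed that the inequality is false without transversality if one counts distinct points. For the diagonal in $M\times M$, that is, for the Arnold conjecture, it holds over every field, see \cite{AB,BX}.

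The theorem leaves three questions open. The first concerns a single component of $\Fix(R)$. The inequality above does not even exclude that such a component is displaceable. The second is what remains true without transversality. The third is whether the odd torsion of $L$ forces additional intersection points, as it does for the diagonal.

Let $x$ be an isolated point of $L\cap\phi(L)$. In suitable Darboux coordinates centred at $x$, the Lagrangian $L$ is $\R^n\times\{0\}$ and $\phi(L)$ is the graph of $df$, where $f$ has an isolated critical point at the origin. The \emph{multiplicity} $m(x)$ is the total dimension of the local homology of this critical point with $\Z_2$ coefficients, see Appendix~\ref{app}. It equals $1$ at a transverse intersection. Any choice of such coordinates may be used below. Our first result answers the first two questions.

\begin{named}{Theorem A}
Let $L$ be any union of connected components of $\Fix(R)$ and let $\phi$ be a Hamiltonian diffeomorphism of $M$ such that $L\cap\phi(L)$ is finite. Then
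$$\sum_{x\in L\cap\phi(L)}m(x)\geq b(L).$$
In particular, no component of $\Fix(R)$ is displaceable, and $\#(L\cap\phi(L))\geq b(L)$ if the intersection is transverse.
\end{named}

In Gong's example a torus meets its image in two monkey saddles. Each has multiplicity $2$, so that equality holds. The Lagrangians of \cite{Fr} are unions of components of a fixed point set, and Theorem A removes both the topological hypothesis and the convexity hypothesis from the intersection bound of that paper, see Corollary~\ref{quot}.

Our second result says that the bound is optimal. Denote by $V_2(\R^5)$ the Stiefel manifold of orthonormal pairs in $\R^5$.

\begin{named}{Theorem B}
There is a closed symplectic manifold $M_0$ with an antisymplectic involution whose fixed point set $L_0$ is diffeomorphic to $V_2(\R^5)\times S^6$ and has the following property. For every closed simply connected Lagrangian $K$ in a closed symplectic manifold $X$, some Hamiltonian image of $K\times L_0\subset X\times M_0$ meets $K\times L_0$ transversally in exactly
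$$b(K\times L_0)=8\,b(K)$$
points.
\end{named}

This answers the third question in the negative.

\begin{named}{Corollary C}
\emph{(i)} For every odd prime $p$ and every $k\geq1$ there is a closed symplectic manifold of dimension $40$ with an antisymplectic involution whose fixed point set $L$ is simply connected, satisfies $b(L;\Z_p)=8k+8$, and meets a Hamiltonian image of itself transversally in $16$ points. Hence the Arnold--Givental inequality holds in general over a field $\F$ if and only if $\F$ has characteristic $0$ or $2$.

\emph{(ii)} Let $\nu$ be a positive diffeomorphism invariant of closed simply connected manifolds with $\nu(K\times K')\geq\nu(K)\nu(K')$. If $\nu(L)$ is a lower bound for the number of transverse intersection points of $L$ and $\phi(L)$ for all $M,R,\phi$ with $L=\Fix(R)$ simply connected, then $\nu\leq b$.
\end{named}

The proof of Theorem A uses the statement of the theorem quoted from the preprint \cite{BSWX}, applied to an auxiliary manifold. We use nothing from its proof, and we do not give a new proof of it. Theorem B and the counterexamples are independent of \cite{BSWX} and of Floer theory.

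Several ideas come from elsewhere. Separating real components by signatures of quadratic forms goes back to Mah\'e \cite{Mahe}. We do this with the Clifford bundles of \cite{ABS}, and we use weak coupling \cite{GLS} to obtain a symplectic form. The model for Theorem B is the computation in \cite{FOOO2}, according to which the integral Floer cohomology of an odd-dimensional real projective space can be pure $2$-torsion. Handle cancellation after a quadratic stabilization, and the interplay of torsion at two primes, were used in \cite{OA1,OA2} to disprove the Morse number versions of the Arnold conjecture. Modifying one Lagrangian in a chart where it is a graph over the other is also the method of \cite{Gong}.

\subsection{Outline of the paper}

In Section~\ref{quadric} we construct a bundle of quadrics over $M$ whose real part is a trivial sphere bundle over $L$ and is empty over the other components of $\Fix(R)$. Hamiltonian diffeomorphisms lift to this bundle in such a way that the number of intersection points doubles. This gives the transverse case of Theorem A.

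In Section~\ref{stab} we place two copies of $V_2(\R^5)$ in an adjoint orbit of $SO(7)$ so that their intersection is described by two functions on balls, each with local homology $\Z_2$. Multiplication with this pair turns mod $2$ homology into integral homology, and handle cancellation turns the latter into a number of points.

Section~\ref{main} combines the two constructions. The appendix states the facts from Morse theory that we need.

Our sign convention is $\iota(X_H)\omega=dH$. Simply connected spaces are understood to be nonempty and connected.

\section{Quadric bundles}\label{quadric}

This section is devoted to the following theorem.

\begin{thm}\label{transverse}
Let $L$ be a union of components of $\Fix(R)$ and let $\phi$ be a Hamiltonian diffeomorphism such that $\phi(L)$ is transverse to $L$. Then $\#(L\cap\phi(L))\geq b(L)$.
\end{thm}

\subsection{The set-up}\label{setup}

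For a Euclidean vector space $V$ of dimension at least three, let $Q(V)$ be the manifold of oriented $2$-planes in $V$. We write $\Pi=v\wedge w$ for the plane with oriented orthonormal basis $(v,w)$. On $T_\Pi Q(V)=\mathrm{Hom}(\Pi,\Pi^\perp)$ we put
\begin{equation}\label{kappa}
\kappa(a,a')=\langle av,a'w\rangle-\langle a'v,aw\rangle .
\end{equation}
This is the standard symplectic form of the complex quadric. For $\xi\in\mathfrak{so}(V)$ the function $h_\xi(v\wedge w)=\langle\xi v,w\rangle$ satisfies $dh_\xi(a')=\langle\xi v,a'w\rangle-\langle a'v,\xi w\rangle$. Hence its Hamiltonian flow is $\exp(t\xi)$.

For a unit vector $e\in V$, the oriented planes containing $e$ form a sphere $S_e$ of dimension $\dim V-2$. It is the fixed point set of the antisymplectic involution $v\wedge w\mapsto -sv\wedge sw$, where $s$ is the reflection in $e^\perp$. Its tangent space at $\Pi$ is $\{a:ae=0\}$. Therefore
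\begin{equation}\label{two}
e'\neq\pm e\quad\Longrightarrow\quad S_e\text{ and }S_{e'}\text{ meet transversally in two points,}
\end{equation}
namely in the two orientations of the plane spanned by $e$ and $e'$.

Now let $V\to M$ be a Euclidean vector bundle with a metric connection $\nabla$, and let $\pi\colon Q(V)\to M$ be the associated bundle of quadrics. The connection splits $TQ(V)$ into a horizontal and a vertical part.

\begin{lemma}\label{coupling}
There is a closed $2$-form $\kappa$ on $Q(V)$ with the following properties.
\begin{description}
\item[(i)] Its restriction to each fibre is the form (\ref{kappa}).
\item[(ii)] Horizontal and vertical vectors are $\kappa$-orthogonal.
\item[(iii)] It is invariant under isometric bundle automorphisms which cover a diffeomorphism of $M$ and preserve $\nabla$. It changes sign when the orientation of the planes is reversed.
\end{description}
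\end{lemma}
\begin{pf}
The bundle of orthonormal pairs $(v,w)$ in $V$ is a circle bundle over $Q(V)$. On it, regard $v$ and $w$ as sections of the pullback of $V$ and put $\alpha=\langle v,\nabla w\rangle$. This form is invariant under the circle and takes a constant value on its generator. Hence
$$d\alpha=\langle\nabla v\wedge\nabla w\rangle+\langle v,F^\nabla w\rangle$$
descends to a closed form $\kappa$ on $Q(V)$. The first summand vanishes if one argument is horizontal, and the curvature term vanishes if one argument is vertical. This gives (i) and (ii). The automorphisms in (iii) preserve $\alpha$, and $(v,w)\mapsto(v,-w)$ changes its sign.
\end{pf}

By (i), (ii) and compactness, the form
$$\Omega_\eps=\pi^*\omega+\eps\kappa$$
is symplectic for small $\eps>0$. A section $\xi$ of $\mathfrak{so}(V)$ defines fibrewise a function $h_\xi$ on $Q(V)$.

\begin{lemma}\label{limit}
Let $H_t$ be a smooth family of functions on $M$. As $\eps\to0$, the $\Omega_\eps$-Hamiltonian vector field of $\pi^*H_t+\eps h_\xi$ converges in $C^\infty$ to the sum of the horizontal lift of $X_{H_t}$ and the vertical vector field which generates $\exp(s\xi)$.
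\end{lemma}
\begin{pf}
By (ii) the equations for the vertical part $Y^v$ and the horizontal part $Y^h$ decouple. On vertical vectors we have $\kappa(Y^v,\cdot)=dh_\xi$, independently of $\eps$. On horizontal vectors we have $(\pi^*\omega+\eps\kappa)(Y^h,\cdot)=\pi^*dH_t+\eps\,dh_\xi$. This linear system remains nondegenerate at $\eps=0$, where its solution is the horizontal lift of $X_{H_t}$.
\end{pf}

\subsection{Separation of the components}

\begin{lemma}\label{clifford}
Let $L$ be a union of components of $\Fix(R)$. There is a Euclidean vector bundle $E\to M$ of rank $d\geq2$ with an isometric involution $\tilde R$ covering $R$, such that $E|_L$ is trivial, $\tilde R=\id$ over $L$, and $\tilde R=-\id$ over $\Fix(R)\setminus L$.
\end{lemma}
\begin{pf}
Choose an embedding $\iota\colon M\to\R^N$ with $N\geq1$. The map $(u_1,\dots,u_N)=\iota-\iota\circ R$ changes sign under $R$ and vanishes exactly on $\Fix(R)$. Choose an $R$-invariant smooth function $u_0$ which equals $1$ on $L$ and $-1$ on $\Fix(R)\setminus L$. Then $u=(u_0,\dots,u_N)$ vanishes nowhere, and we replace it by $u/|u|$.

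On the exterior algebra $\Delta$ of $\R^{N+1}$ let $\gamma_i$ be the sum of exterior and interior multiplication by the $i$-th basis vector, $0\leq i\leq N$. These operators are symmetric and traceless, and $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Hence
$$\gamma(x)=\sum_{i=0}^N u_i(x)\gamma_i$$
is a traceless symmetric involution of $\Delta$. Its eigenspaces $E_x$ for the eigenvalue $1$ form a bundle of rank $2^N$. Since $\gamma_0\gamma(x)=\gamma(Rx)\gamma_0$, the operator $\tilde R=\gamma_0$ maps $E_x$ isometrically to $E_{Rx}$. For $x\in L$ we have $\gamma(x)=\gamma_0$, so $E_x$ is independent of $x$ and $\tilde R$ is the identity on it. At the other fixed points $\gamma(x)=-\gamma_0$, so $\tilde R=-\id$ on $E_x$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{transverse}]
Let $V=E\oplus\R$, let $e$ be the section $(0,1)$, and extend $\tilde R$ to $V$ by $\tilde Re=-e$. By averaging, choose a metric connection on $V$ which is invariant under $\tilde R$. By Lemma~\ref{coupling},
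$$\hat R(v\wedge w)=-\tilde Rv\wedge\tilde Rw$$
is an antisymplectic involution of the closed connected manifold $(Q(V),\Omega_\eps)$.

A plane is fixed by $\hat R$ if and only if it lies over $\Fix(R)$ and is spanned by eigenvectors of $\tilde R$ for the eigenvalues $1$ and $-1$. Over $\Fix(R)\setminus L$ there is no such plane. Over $L$ these are exactly the planes containing $e$. Therefore $\hat L=\Fix(\hat R)$ is the bundle over $L$ with fibres $S_e$, and
$$\hat L\cong L\times S^{d-1},\qquad b(\hat L)=2\,b(L).$$

Let $H_t$ generate $\phi$, and let $P_x\colon V_x\to V_{\phi(x)}$ be parallel transport along the trajectory of $x$. Since $L\cap\phi(L)$ is finite, there is a section $\xi$ of $\mathfrak{so}(V)$ such that
$$e'_y:=\exp(\xi(y))P_{\phi^{-1}(y)}e\neq\pm e\quad\text{for all }y\in L\cap\phi(L).$$
Let $\Phi_\eps$ be the time-one map of $\pi^*H_t$ followed by the time-one map of $\eps h_\xi$, both taken with respect to $\Omega_\eps$. By Lemma~\ref{limit}, $\Phi_\eps$ converges in $C^\infty$ to the diffeomorphism $\Phi_0$ which covers $\phi$ and is induced by the isometries $\exp(\xi(\phi(x)))P_x$.

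The manifolds $\hat L$ and $\Phi_0(\hat L)$ can meet only over points $y\in L\cap\phi(L)$. There their fibres are $S_e$ and $S_{e'_y}$, which have two points in common by (\ref{two}). A vector tangent to both manifolds projects into $T_yL\cap T_y\phi(L)=0$. It is thus tangent to both spheres, and it vanishes by (\ref{two}). So $\Phi_0(\hat L)$ meets $\hat L$ transversally in $2\,\#(L\cap\phi(L))$ points. Since $\hat L$ is compact, the same is true of $\Phi_\eps(\hat L)$ for small $\eps>0$. The theorem of Bai, Shelukhin, Wang and Xu, applied to $(Q(V),\Omega_\eps,\hat R)$ and $\Phi_\eps$, gives
$$2\,\#(L\cap\phi(L))\geq b(\hat L)=2\,b(L),$$
as claimed.
\end{pf}

\section{Stabilization}\label{stab}

Theorem A does not follow from Theorem~\ref{transverse} by perturbation. If the integral local homology at $x$ has odd torsion, then every transverse perturbation may have more than $m(x)$ intersection points near $x$. In this section we remove the excess by passing to a product.

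\subsection{Boxes}

For a function $f$ defined near a subset $U$ of a manifold, consider the subset
$$T(U,f)=\{s\,df(x):x\in U,\ 0\leq s\leq1\}$$
of the cotangent bundle.

\begin{defn}
Let $L,L'$ be closed Lagrangians in a symplectic manifold. A \textbf{box} $(U,f,\Theta)$ for $(L,L')$ consists of the following.
\begin{description}
\item[(B1)] A compact simply connected domain $U$, with smooth and possibly empty boundary, in a manifold $U^+$ without boundary.
\item[(B2)] A smooth function $f$ on $U^+$ whose critical set lies in the interior of $U$ and in $f^{-1}(0)$.
\item[(B3)] A symplectic embedding $\Theta$ of an open neighbourhood $O\subset T^*U^+$ of $T(U,f)$ onto an open subset of the ambient manifold, such that $\Theta^{-1}(L)$ is the part of the zero section in $O$ and $\Theta^{-1}(L')=O\cap\gr(df)$.
\end{description}
The \textbf{core} of the box is $\Theta(\crit f)=L\cap L'\cap\Theta(O)$. Its \textbf{homology} is the local homology $H_*(f)$ of Appendix~\ref{app}, and its \textbf{multiplicity} is $\dim H_*(f;\Z_2)$. A \textbf{system of boxes} is a finite family of boxes with disjoint images $\Theta(O)$ whose cores cover $L\cap L'$.
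\end{defn}

One may always shrink $O$. To obtain disjoint images it therefore suffices that the compact sets $\Theta(T(U,f))$ are disjoint. The product of two boxes is a box for the product Lagrangians. Its function is $f_1+f_2$, and its domain is $U_1\times U_2$ with the corners rounded off.

\begin{ex}\label{boxes}\upshape
(a) An isolated intersection point $x$ is the core of a box of multiplicity $m(x)$. Use the coordinates from the introduction, normalize $f(0)=0$, and let $U$ be a small ball.

(b) If $L=L'=K$ is simply connected, a Weinstein neighbourhood gives a box with $U=K$ and $f=0$. Its multiplicity is $b(K)$.

(c) Fix unit vectors $e'\neq\pm e$ in $\R^8$, and consider the $6$-spheres $S_e,S_{e'}$ in $(Q(\R^8),\lambda\kappa)$ for $\lambda>0$. Transverse pairs of Lagrangians are locally all symplectomorphic. By (\ref{two}) the pair $(S_e,S_{e'})$ therefore has a system of two boxes whose domain is a ball $B_r\subset\R^3\times\R^3$ about the origin and whose function is
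$$q(u,v)=|u|^2-|v|^2 .$$
Dilations of $T^*\R^6$ preserve the zero section and the graph of $dq$. Hence we may take $r=r_0\sqrt\lambda$ for a constant $r_0>0$.
\end{ex}

\subsection{A Stiefel manifold}

Consider the adjoint orbit
$$P=\{a\in\mathfrak{so}(7):a^3=-a,\ \mathrm{rank}\,a=4\}.$$
Its elements are the orthogonal complex structures on $4$-dimensional subspaces of $\R^7$, extended by zero. It has dimension $14$. We give it the symplectic form $\omega_a([\xi,a],[\eta,a])=\langle a,[\xi,\eta]\rangle$, where $\langle\xi,\eta\rangle=-\mathrm{tr}(\xi\eta)$. Conjugation by $\exp(t\xi)$ is the Hamiltonian flow of $a\mapsto\langle\xi,a\rangle$.

For a $2$-plane $\Pi\subset\R^7$ let $s_\Pi$ be $-\id$ on $\Pi$ and $\id$ on $\Pi^\perp$. The map $a\mapsto-s_\Pi as_\Pi$ is an antisymplectic involution of $P$. Its fixed point set $\Lambda_\Pi$ consists of those $a$ which map $\Pi$ to $\Pi^\perp$ and $\Pi^\perp$ to $\Pi$. Such an $a$ is determined by $a|_\Pi$, which can be any isometric embedding $\Pi\to\Pi^\perp$. Thus $\Lambda_\Pi\cong V_2(\R^5)$ is the unit tangent bundle of $S^4$. It is simply connected, and its nonzero integral homology groups are
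\begin{equation}\label{stiefelhom}
H_0=\Z,\qquad H_3=\Z_2,\qquad H_7=\Z .
\end{equation}
Any two of these Lagrangians intersect cleanly. Indeed, the involutions are isometries, so they are linear in exponential coordinates at a common fixed point.

Fix two orthogonal planes $\Pi,\Pi'$ and put $\Lambda=\Lambda_\Pi$, $\Lambda'=\Lambda_{\Pi'}$. Define
$$M_0(\lambda)=P\times(Q(\R^8),\lambda\kappa),\qquad L_0=\Lambda\times S_e .$$
Then $L_0$ is the fixed point set of an antisymplectic involution $R_0$ of $M_0(\lambda)$, and $b(L_0)=8$. The main result of this section is the following.

\begin{thm}\label{stable}
Let $L,L'$ be closed Lagrangians in a closed symplectic manifold $X$. Suppose that $(L,L')$ has a system of boxes with multiplicities $m_1,\dots,m_\ell$. Then for all sufficiently large $\lambda$, some Hamiltonian image of $L'\times L_0$ in $X\times M_0(\lambda)$ meets $L\times L_0$ transversally in exactly $8(m_1+\dots+m_\ell)$ points. For the box of Example~\ref{boxes}(b), the lower bound on $\lambda$ is independent of $X$ and $K$.
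\end{thm}

The proof rests on two lemmas. As we shall see, $\Lambda\cap\Lambda'$ consists of two circles. The point of the first lemma is that each circle lies in a box, whose domain is simply connected.

\begin{lemma}\label{stiefel}
The pair $(\Lambda,\Lambda')$ has a system of two boxes. The integral homology of each of them is $\Z_2$ in degree $3$ and zero in all other degrees.
\end{lemma}
\begin{pf}
We proceed in five steps.

\medskip\noindent\textbf{Step 1:} \emph{An isotopy from $\Lambda$ to $\Lambda'$.}

An element of $\Lambda$ lies in $\Lambda'$ if and only if it commutes with $s_\Pi s_{\Pi'}$, that is, if and only if it preserves $W=\Pi\oplus\Pi'$. Hence $\Lambda\cap\Lambda'$ consists of the orthogonal complex structures on $W$ which map $\Pi$ to $\Pi'$. This is a copy of $O(2)$. Its two circles $C_1,C_2$ are distinguished by the orientation induced on $W$.

Choose $j\in C_2$. Let $g_t$ be conjugation by $\exp(tj)$ and let $\mu(a)=\langle j,a\rangle$ be its Hamiltonian. Then $g_t\Lambda=\Lambda_{\exp(tj)\Pi}$, and in particular $g_{\pi/2}\Lambda=\Lambda'$. Since $j$ anticommutes with $s_\Pi$, we have $s_{\exp(tj)\Pi}=\exp(2tj)s_\Pi$. So $\Lambda\cap g_t\Lambda$ is the set of $a\in\Lambda$ which commute with $\exp(2tj)$.

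Now $\exp(2tj)-\exp(-2tj)=2\sin(2t)j$. If $\sin(2t)\neq0$, the condition therefore says that $a$ commutes with $j$, and it implies that $a$ preserves $W$. Two orthogonal complex structures on $\R^4$ commute if and only if they agree up to sign or induce opposite orientations. We conclude that
\begin{equation}\label{inter}
\Lambda\cap g_t\Lambda=C_1\cup\{j,-j\},\qquad 0<t<\pi,\quad t\neq\pi/2 .
\end{equation}
The flow $g_t$ fixes the points on the right hand side. The function $\mu$ vanishes on $C_1$, because selfdual and anti-selfdual forms are orthogonal. The map $g_{\pi/2}$ interchanges $\Lambda$ and $\Lambda'$ and fixes $C_1$, so it preserves $C_2$. Note also that $\pm j\in C_2$.

Since $\Lambda$ is simply connected and of dimension $7$, the circle $C_1$ bounds an embedded disc $D\subset\Lambda\setminus C_2$. Choose a compact domain $A\subset\Lambda\setminus C_2$ with smooth boundary which contains $D$ in its interior. By the above,
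\begin{equation}\label{interA}
\Lambda\cap g_tA=C_1,\qquad 0<t\leq\pi/2 .
\end{equation}

\medskip\noindent\textbf{Step 2:} \emph{The function.}

Let $\Theta_0\colon O_0\to P$ be a Weinstein chart for $\Lambda$, defined on an open disc bundle $O_0\subset T^*\Lambda$. For small $\eps>0$ we have $g_\eps\Lambda=\Theta_0(\gr(df))$ for a function $f$ on $\Lambda$. By (\ref{inter}) its critical set is $C_1\cup\{\pm j\}$, and by cleanness the points $\pm j$ are nondegenerate. We normalize $f=0$ on $C_1$.

As $\eps\to0$, the function $f/\eps$ converges to $\mu|_\Lambda$ up to sign. We fix $\eps$ so small that $f(j)$ and $f(-j)$ have opposite signs and that
\begin{equation}\label{inside}
\Theta_0(df(D))\subset g_\eps(\mathrm{int}\,A).
\end{equation}
The points $\pm j$ are then the minimum and the maximum of $f$. For small $c>0$ the set $\{f\leq-c\}$ is a ball and $\{f\leq c\}$ is the complement of an open ball in $\Lambda$. The local homology of $f$ at $C_1$ is the homology of this pair. By (\ref{stiefelhom}) it is $\Z_2$ in degree $3$ and zero otherwise.

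\medskip\noindent\textbf{Step 3:} \emph{There is a symplectomorphism $\Psi$ of $P$ with}
\begin{equation}\label{Psi}
\Psi(\Lambda)=\Lambda,\qquad\Psi(g_\eps A)=g_{\pi/2}A,\qquad\Psi(C_1)=C_1,\qquad\Psi(C_2)=C_2 .
\end{equation}

Let $I=[\eps,\pi/2]$ and $\mathcal A=\{(t,g_tx):t\in I,\ x\in A\}$. We claim that there is a smooth function $H(t,\cdot)=H_t$ on $I\times P$ such that
\begin{itemize}
\item $H=0$ on $I\times\Lambda$ and in a neighbourhood of $I\times C_2$,
\item $H=\mu$ on $\mathcal A$ and in a neighbourhood of $\{(t,g_tx):t\in I,\ x\in\partial A\}$.
\end{itemize}
By a partition of unity it suffices to find $H$ locally. On the complement of $\mathcal A$ we take $0$, and on the complement of $I\times\Lambda$ we take $\mu$. By (\ref{interA}) only the points of $I\times C_1$ remain. The intersection of $\Lambda$ and $g_t\Lambda$ is clean for each $t$, and $X_\mu$ vanishes on $C_1$. Hence the submanifolds $(0,\pi)\times\Lambda$ and $\{(t,g_tx):0<t<\pi,\ x\in\Lambda\}$ intersect cleanly along $(0,\pi)\times C_1$. In suitable local coordinates they are two linear subspaces. The functions $0$ on the first and $\mu$ on the second agree on the intersection, so they have a common smooth extension. This proves the claim.

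Let $\Psi_t$ be the flow of $H_t$ with $\Psi_\eps=\id$. It preserves $\Lambda$ and fixes $C_2$. The isotopy $g_t^{-1}\Psi_tg_\eps$ starts at the identity and is generated by $(H_t-\mu)\circ g_t$. This function vanishes on $A$ and near $\partial A$. Since $A$ is Lagrangian, the isotopy preserves $A$. Hence $\Psi=\Psi_{\pi/2}$ maps $g_\eps A$ onto $g_{\pi/2}A$. It preserves $C_1$ by (\ref{interA}).

\medskip\noindent\textbf{Step 4:} \emph{A box with core $C_1$.}

Put $\Theta=\Psi\circ\Theta_0$, $T=T(D,f)$ and $\Sigma=\Theta^{-1}(\Lambda')$. By (\ref{Psi}), $\Theta^{-1}(\Lambda)$ is the zero section, and $\Sigma$ meets the zero section in $C_1\cup C_2$. By (\ref{inside}) and (\ref{Psi}), $\Sigma$ coincides with $\gr(df)$ near $df(D)$. Note that $C_1\subset df(D)$ and $D\cap C_2=\emptyset$. It follows that
$$B=(T\cap\Sigma)\setminus df(D)$$
is a compact subset of the $3$-manifold
$$T^\circ=\{s\,df(x):x\in D\setminus C_1,\ 0<s<1\}.$$

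Choose a relatively compact neighbourhood of $B$ in $O_0$ whose closure avoids the zero section and $\gr(df)$. Choose finitely many functions supported in it whose Hamiltonian vector fields span the tangent spaces near $B$. Since $3+7<14$, Sard's theorem shows that the time-one map of a generic small linear combination of these functions moves $T^\circ$ off $\Sigma$. We precompose $\Theta$ with this map. The properties listed above persist, and now $T\cap\Sigma=df(D)$.

Thus $\Sigma$ coincides with $\gr(df)$ in a neighbourhood $O$ of $T$. Let $U\subset\Lambda$ be a thin closed neighbourhood of $D$ which is diffeomorphic to a ball. Then $T(U,f)\subset O$. After restricting to $U^+=\Lambda\setminus\{\pm j\}$ we obtain a box $(U,f,\Theta)$ with core $C_1$. Its homology was computed in Step 2.

\medskip\noindent\textbf{Step 5:} \emph{Two disjoint boxes.}

Interchanging the roles of $C_1$ and $C_2$ we get a second box. Let $Y_1,Y_2$ be the sets $\Theta(T)$ of the two constructions. By shrinking $U$ and $O$ we can place the boxes in arbitrarily small neighbourhoods of $Y_1$ and $Y_2$. So it suffices to make these two sets disjoint.

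The compact set $Y_i$ is the union of $C_i$, of an open $2$-disc in $\Lambda\setminus\Lambda'$, of an open $2$-disc in $\Lambda'\setminus\Lambda$, and of a $3$-manifold in $P\setminus(\Lambda\cup\Lambda')$. In particular $Y_1\cap Y_2$ is disjoint from $\Lambda\cap\Lambda'$.

Consider the functions which vanish on $\Lambda\cup\Lambda'$ and near $\Lambda\cap\Lambda'$. Their Hamiltonian flows preserve $\Lambda$ and $\Lambda'$, and therefore carry boxes to boxes. Their Hamiltonian vector fields span the tangent spaces of the three strata $\Lambda\setminus\Lambda'$, $\Lambda'\setminus\Lambda$ and $P\setminus(\Lambda\cup\Lambda')$. Finitely many of them suffice near $Y_1\cap Y_2$. Indeed, near a point where one of the Lagrangians is $\{p_1=\dots=p_7=0\}$ in Darboux coordinates, we may take the $p_i$ and their products with all the coordinates, suitably cut off. Since $2+2<7$ and $3+3<14$, Sard's theorem applied on each stratum shows that the time-one map of a generic small linear combination moves $Y_2$ off $Y_1$.
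\end{pf}

\subsection{Cancellation}

\begin{lemma}\label{cancel}
Let $(U,f,\Theta)$ be a box for a pair $(L,L')$ whose integral homology is a direct sum of $m$ copies of $\Z_2$. Form its product with a box $(B_r,q,\Theta')$ of Example~\ref{boxes}(c). If $r$ is sufficiently large, there is a Hamiltonian diffeomorphism $\psi$, compactly supported in the image of the product box, such that within this image $\psi(L'\times S_{e'})$ meets $L\times S_e$ transversally in exactly $2m$ points.
\end{lemma}
\begin{pf}
The function of the product box is $F(x,y)=f(x)+q(y)$, where $y=(u,v)$.

\medskip\noindent\textbf{Step 1:} \emph{A block for $F$, in the sense of Appendix~\ref{app}, with simply connected lower face.}

Choose a collar of $\partial U$ which avoids $\crit f$. Let $\rho_U\colon U\to[0,2]$ be a smooth function which vanishes outside the collar, is a nondecreasing function of the collar coordinate, has positive derivative where it is positive, and equals $2$ on $\partial U$. Put
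$$\rho(x,y)=\rho_U(x)+2|y|^2/r^2 .$$
The set $\{\rho\leq3/2\}$ is compact and lies in the interior of $U\times B_r$, and $\rho=0$ on $\crit F$. By Sard's theorem the restriction of $\rho$ to the manifold $F^{-1}(0)\cap\{0<\rho<3/2\}$ has a regular value $a\in(1,3/2)$. By compactness there are $a'\in(a,3/2)$ and $c'\in(0,1)$ such that
\begin{equation}\label{indep}
d\rho\text{ and }dF\text{ are linearly independent on }\{a\leq\rho\leq a',\ |F|\leq c'\}.
\end{equation}
For every $c\in(0,c')$ the set
$$N=\{\rho\leq a,\ |F|\leq c\}$$
is then a block, with lower face $N^-=N\cap F^{-1}(-c)$.

The image of $N^-$ under the projection to $U$ is
$$U^-=\{x:\rho_U(x)+2|c+f(x)|/r^2\leq a\}.$$
We take $r$ so large that for all $c\in(0,1)$ the function on the left of this inequality is less than $1$ on $\{\rho_U\leq1/2\}$ and increases strictly along the collar lines in $\{\rho_U\geq1/2\}$. This is our only condition on $r$. It ensures that $U^-$ deformation retracts onto $\{\rho_U\leq1/2\}\cong U$, so $U^-$ is simply connected.

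Each fibre of $N^-\to U^-$ is a nonempty intersection of a level set of $q$ with a closed ball about the origin. It is homeomorphic to $S^2\times D^3$, to $S^2$, to the cone over $S^2\times S^2$, or to a point. By Theorem~\ref{vietoris}, $N^-$ is simply connected.

\medskip\noindent\textbf{Step 2:} \emph{There is a Morse function $G$ on $N$ with $2m$ critical points which equals $F$ near $\partial N$.}

We have $H_*(N,N^-)=H_*(F)=H_{*-3}(f)$, which is a sum of $m$ copies of $\Z_2$. Add to $F$ a function $k(x)\gamma(y)$ supported in the interior of $N$. Here $\gamma$ is a cutoff function equal to $1$ near $y=0$, and $k$ is a small function supported near $\crit f$ such that $f+k$ is Morse. If $k$ is small enough, the critical points of the sum are the points $(x,0)$ with $x\in\crit(f+k)$. They are nondegenerate, with index and coindex at least $3$. Theorem~\ref{smale} now provides $G$.

\medskip\noindent\textbf{Step 3:} \emph{Realization inside the box.}

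We have no control of the size of $dG$, so we first flatten $F$ on $N$. Let $\eta>0$ be small. Choose a smooth function $\beta\colon\R\to[0,1]$ which equals $1$ on $(-\infty,a]$ and $0$ on $[a',\infty)$. Decrease $c'$ so that $c'\sup|\beta'|\leq\eta$. Put $c=\eta c'/(2+2\eta)$, and let $N$ and $G$ belong to this value of $c$.

Since $(1+\eta)(c'-c)>c'$, for each $\delta\in(0,1)$ there is a smooth function $\chi\colon\R\to\R$ with
$$\chi(t)=\delta t\ \text{ for }|t|\leq c,\qquad\chi(t)=t\ \text{ for }|t|\geq c',\qquad0<\chi'\leq1+\eta .$$
It satisfies $|\chi(t)-t|\leq c'$. Define
$$F_1=F+\beta(\rho)\big(\chi(F)-F\big).$$
Then $F_1=\delta F$ on $N$, and
$$dF_1=\big(1-\beta(\rho)+\beta(\rho)\chi'(F)\big)\,dF+\beta'(\rho)\big(\chi(F)-F\big)\,d\rho .$$
The first coefficient lies in $(0,1+\eta]$. The second has absolute value at most $\eta$ and vanishes outside the set in (\ref{indep}). Hence $\crit F_1=\crit F\subset N$.

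Extend $G-F$ by zero outside $N$ and put $F_2=F_1+\delta(G-F)$. This function equals $\delta G$ on $N$ and $F_1$ elsewhere. So it is a Morse function with $2m$ critical points, and it equals $F$ outside $\{\rho\leq a'\}$.

Fix a metric on $U\times B_r$. For sufficiently small $\delta$ and every $z\in U\times B_r$, the distance from $dF_2(z)$ to the segment between $0$ and $dF(z)$ is at most
$$\eta\,(1+\sup|dF|+\sup|d\rho|).$$
By convexity the same holds for the differentials of $F+s(F_2-F)$, $0\leq s\leq1$. If $\eta$ was chosen small enough, their graphs over $U\times B_r$ therefore sweep out a compact subset of the domain $O$ of the product box. Pull $F_2-F$ back to $O$ and multiply it by a compactly supported cutoff function which equals $1$ near this compact set. With the appropriate sign, the Hamiltonian flow of the resulting function moves the graph of $dF$ through these graphs to the graph of $dF_2$. Its time-one map, transported by $\Theta\times\Theta'$, is the required $\psi$.
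\end{pf}

\begin{pf}[Proof of Theorem~\ref{stable}]
The Lagrangian $\Lambda'\times S_{e'}$ is a Hamiltonian image of $L_0$. So we may start from the pair
$$(L\times\Lambda\times S_e,\ L'\times\Lambda'\times S_{e'}).$$
Let $f_i$ be the function of the $i$-th box for $(L,L')$. Multiply this box by one of the two boxes of Lemma~\ref{stiefel}. By the K\"unneth formula the integral homology of the product in degree $k$ is
$$\big(H_{k-3}(f_i)\otimes\Z_2\big)\oplus\mathrm{Tor}\big(H_{k-4}(f_i),\Z_2\big)\cong H_{k-3}(f_i;\Z_2).$$
Altogether this is a direct sum of $m_i$ copies of $\Z_2$.

Now multiply by one of the two boxes of Example~\ref{boxes}(c). For large $\lambda$, Lemma~\ref{cancel} replaces the core of the triple product by $2m_i$ transverse intersection points. The triple products form a system of boxes, and there are four of them for each $i$. The diffeomorphisms given by the lemma have disjoint supports, so their composition leaves exactly $8\sum m_i$ intersection points.

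For the box of Example~\ref{boxes}(b) we apply Lemma~\ref{cancel} to the domains $K\times U$, where $U$ comes from Lemma~\ref{stiefel}. The function is pulled back from $U$, and we pull back the collar and $\rho_U$ as well. The condition on $r$ in Step 1 then does not involve $X$ or $K$.
\end{pf}

\section{The intersection bounds}\label{main}

\subsection{The lower bound}

\begin{pf}[Proof of Theorem A]
By Example~\ref{boxes}(a) the pair $(L,\phi(L))$ has a system of boxes whose multiplicities are the numbers $m(x)$. By Theorem~\ref{stable}, for large $\lambda$ some Hamiltonian image of $L\times L_0$ in $M\times M_0(\lambda)$ meets $L\times L_0$ transversally in $8\sum m(x)$ points. Since $L\times L_0$ is a union of components of $\Fix(R\times R_0)$, Theorem~\ref{transverse} gives
$$8\sum_x m(x)\geq b(L\times L_0)=8\,b(L).$$
This is the assertion.
\end{pf}

\begin{rem}\upshape
The proof applies to any system of boxes for $(L,\phi(L))$. For instance, a simply connected clean component $Z$ of the intersection is the core of a box of multiplicity $b(Z)$. By Po\'zniak's normal form \cite[Section 3.4]{Poz}, the two Lagrangians are near $Z$ the zero section and the conormal bundle of $Z$ in $T^*L$. The geodesic flow fixes the former and carries the latter to the graph of $\frac12d\,\mathrm{dist}(\cdot,Z)^2$. Thus $b(L\cap\phi(L))\geq b(L)$ whenever the intersection is clean with simply connected components. We make no claim for general clean intersections.
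\end{rem}

We next return to the setting of \cite{Fr}. The following statement keeps hypotheses (H1) and (H2) of that paper. It drops (H3), on the vanishing of homotopy groups, and (H4), on convexity.

\begin{cor}\label{quot}
Let a compact connected Lie group $G$ act effectively on a connected symplectic manifold $X$ with a proper moment map $\mu$, and freely on $\mu^{-1}(0)$. Let $R$ be an antisymplectic involution of $X$ which normalizes $G$. Then the conclusion of Theorem A holds for the Lagrangian
$$\bar L=G\big(\Fix(R)\cap\mu^{-1}(0)\big)/G$$
in the Marsden--Weinstein quotient $\mu^{-1}(0)/G$.
\end{cor}
\begin{pf}
We may assume $\bar L\neq\emptyset$. Let $\dot S$ be the automorphism of the Lie algebra induced by conjugation with $R$. For each $\xi$ the function $\langle\mu\circ R,\xi\rangle+\langle\mu,\dot S\xi\rangle$ has vanishing differential, and it is zero on $\Fix(R)\cap\mu^{-1}(0)$. Hence $R$ preserves $\mu^{-1}(0)$ and induces an antisymplectic involution $\bar R$ of the quotient. By \cite[Section 4.1]{Fr}, $\bar L$ is a closed Lagrangian submanifold. It is contained in $\Fix(\bar R)$ and has the same dimension. So it is a union of components, and Theorem A applies.
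\end{pf}

The Lagrangian $\bar L$ need not be all of $\Fix(\bar R)$. Take $X=\R^2/\Z^2\times T^*(\R/\Z)$ with the form $dx\wedge dy+d\theta\wedge dp$, the moment map $p$, and the involution $R(x,y,\theta,p)=(x+p,-y,\theta+y,-p)$. Then $\bar L$ is only one of the two circles fixed by $\bar R(x,y)=(x,-y)$.

\subsection{Optimality}

\begin{pf}[Proof of Theorem B]
Let $M_0=M_0(\lambda)$, where $\lambda$ exceeds the universal bound of Theorem~\ref{stable}. Apply that theorem to $L=L'=K$ and the box of Example~\ref{boxes}(b).
\end{pf}

By the Nash--Tognoli theorem \cite{Nash,Tog} and resolution of singularities \cite{Hir}, every closed connected manifold is diffeomorphic to the set of real points of a smooth connected complex projective variety defined over $\R$. With the Fubini--Study form and complex conjugation, it is thus the entire fixed point set of an antisymplectic involution of a closed symplectic manifold.

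\begin{pf}[Proof of Corollary C]
(i) Let $K$ be the connected sum of $k$ copies of an $S^3$-bundle over $S^4$ with Euler number $p$. This is a simply connected $7$-manifold whose only homology in degrees $1$ to $6$ is $H_3(K)=(\Z_p)^k$. Hence $b(K)=2$ and $b(K;\Z_p)=2k+2$.

Realize $K$ as the fixed point set of an antisymplectic involution of a closed symplectic manifold $X$. Then $L=K\times L_0$ is the fixed point set of the product involution of $X\times M_0$. It is simply connected and has dimension $20$. By (\ref{stiefelhom}) we have $b(L_0;\Z_p)=4$, so $b(L;\Z_p)=8k+8$. Theorem B gives a Hamiltonian image with $8\,b(K)=16$ transverse intersection points.

For $k\geq2$ this contradicts the inequality over any field of characteristic $p$. If $\F$ has characteristic $0$ or $2$, then $b(L;\F)\leq b(L)$ for every $L$ by the universal coefficient theorem, and the inequality follows from Theorem A.

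(ii) Let $K$ be closed and simply connected. Realize the product $K^k$ of $k$ copies of $K$ as a fixed point set and apply Theorem B. This gives
$$\nu(K)^k\,\nu(L_0)\leq\nu(K^k\times L_0)\leq8\,b(K)^k .$$
Taking $k$-th roots and letting $k\to\infty$ we obtain $\nu(K)\leq b(K)$.
\end{pf}

\appendix

\section{Morse theory}\label{app}

Everything in this appendix is classical.

\subsection{Local homology}

Let $f$ be a smooth function on a manifold without boundary whose critical set is compact and contained in $f^{-1}(0)$. A complete gradient line which stays in a compact set is constant. Hence $\crit f$ is an isolated invariant set of the negative gradient flow. The \emph{local homology} $H_*(f)$ is the reduced homology of its Conley index, see \cite{Con}. Coefficients are in $\Z$ unless indicated otherwise.

The local homology is finitely generated, independent of the metric, and determined by the germ of $f$ along $\crit f$. For an isolated critical point it is the usual local Morse homology. For a nondegenerate critical point of index $k$ it is $\Z$ in degree $k$, and for $f=0$ on a closed manifold $K$ it is $H_*(K)$. The Conley index of a product is the smash product of the indices, so $H_*(f_1+f_2)$ is given by the K\"unneth formula.

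\subsection{Blocks}

A \emph{block} for a function $F$ is a compact manifold with corners $N$ on which $|F|\leq c$, with the following properties. The boundary $\partial N$ contains no critical point of $F$. It is the union of the faces $N^\pm=N\cap F^{-1}(\pm c)$ and of a side face on which $F$ restricts to a submersion.

One can choose the metric so that $\nabla F$ is tangent to the side face. If all critical points of $F$ lie in $N$ and have value $0$, then $(N,N^-)$ is an index pair, and $H_*(F)=H_*(N,N^-)$.

The next statement is a case of Smale's theorem on minimal Morse functions \cite{Sm2}.

\begin{thm}\label{smale}
Let $N$ be a block for a Morse function $F$ all of whose indices lie between $3$ and $\dim N-3$. Suppose that $N^-$ is simply connected and that $H_*(N,N^-)$ is a direct sum of $m$ copies of $\Z_2$. Then there is a Morse function on $N$ which equals $F$ near $\partial N$ and has exactly $2m$ critical points.
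\end{thm}
\begin{pf}
A collar of the side face is a product on which $F$ is the projection to $[-c,c]$. So $F$ presents $N$ as a collar of $N^-$ with handles attached in the interior of the levels. By the assumption on the indices, all regular levels are simply connected.

Order the handles by index. The handle complex is a finitely generated free complex over $\Z$ with homology $H_*(N,N^-)$. By the Smith normal form it is a direct sum of $m$ complexes $\Z\xrightarrow{2}\Z$ and some complexes $\Z\xrightarrow{1}\Z$. By the basis theorem \cite[Theorem 7.6]{Mil}, handle slides realize a basis adapted to this decomposition. By the second cancellation theorem \cite[Theorem 6.4]{Mil}, the pairs of handles belonging to the summands $\Z\xrightarrow{1}\Z$ can be removed.

The slides and the Whitney moves take place in the interior of the levels, so the product structure near the side face is untouched. The resulting presentation has $2m$ handles, and it corresponds to a Morse function of the required kind.
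\end{pf}

Finally we use the following case of Smale's Vietoris theorem \cite{Sm1}.

\begin{thm}\label{vietoris}
Let $Y\to Y'$ be a continuous surjection from a compact manifold with boundary onto a simply connected compact metric space. If all fibres are locally contractible and simply connected, then $Y$ is simply connected.
\end{thm}

\end{document}
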